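\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\dd{\,\mathrm{d}}
\def\expe{\mathrm{e}}
\def\real{\mathbb{R}}
\def\tor{\mathbb{T}}
\def\io{\int_\Omega}
\def\AA{\mathcal{A}}
\def\osc{\mathop{\mathrm{osc}}}

\begin{document}

\title{Gravity fingering caused by Preisach hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rate-independent hysteresis in the pressure-saturation relation is by itself sufficient to break a wetting front in a homogeneous porous medium into fingers. We prove this for the Richards equation in a two-dimensional column with a uniform, slowly decreasing inflow, when the hysteresis loop is wide compared with the pressure range of the wetting curve. The front converges to the solution of a new evolution law, in which its deceleration is driven by the harmonic measure of the wet region. Flat fronts are exponentially unstable above an explicit threshold, and arbitrarily small corrugations grow into fingers of arbitrarily large aspect ratio.
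\end{abstract}

\section*{Introduction}

This paper addresses the question whether capillary hysteresis alone can make water split into fingers as it sinks through a homogeneous soil. We show that it can, and we identify the law which governs the growth of the fingers.

The model is the Richards equation
\begin{equation}\label{e0}
\theta_t=\mathrm{div}\big(\kappa(\theta)(\nabla u-e_z)\big),\qquad \theta=G[u],
\end{equation}
for the pressure $u$ and the saturation $\theta$. Here $\kappa$ is the permeability, $e_z$ is the direction of gravity, and $G$ is a Preisach operator \cite{vis}. Bagagiolo and Visintin \cite{bv} solved such a problem after adding a rate-dependent term. For convexifiable operators, Gavioli and Krej\v c\'{\i} constructed solutions without regularization, first with constant permeability \cite{gk1} and later in a model with gravity and variable permeability \cite{gk2}. Their main obstacle is the degeneracy at turning points: when the pressure reverses, the saturation at first does not respond. We shall see that this degeneracy, in the extreme form of locally constant drying branches, is a source of instability.

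Without hysteresis, \eqref{e0} is an $L^1$-contraction \cite{otto}, so perturbations of a flat front cannot grow. Eliassi and Glass \cite{eg} traced the fingers seen in simulations of \eqref{e0} with constant inflow to truncation errors, and concluded that the equation lacks the physics needed for fingering even when hysteresis is included. The models now used to produce fingers contain a dynamic capillary pressure \cite{rs,mrs} or a fourth order term \cite{cj}; see the survey \cite{sch2}. On the other hand, fingers are observed in uniform sand as soon as infiltration stops \cite{wtj}. Jury, Wang and Tuli \cite{jwt} attributed this, in a conceptual model, to hysteresis and to the reversal of the pressure gradient behind the front, a criterion going back to Raats and Philip \cite{raats,philip}. The closest rigorous result is due to Schweizer \cite{sch1}. For play-type hysteresis and suitable initial and boundary data he proved that planar fronts are unstable, and in particular that $L^1$-contraction fails. To our knowledge, neither an equation for the front, nor a dispersion relation, nor the formation of long fingers has been rigorously derived from \eqref{e0}.

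We let the inflow decrease slowly and prove that, in a moving frame and on a slow time scale $\tau$, the depth $\zeta(y,\tau)$ of the front obeys in the limit the equation
\begin{equation}\label{e1}
(\partial_\tau-D_0\partial_y^2)(\partial_\tau-D_1\partial_y^2)\,\zeta=-b\,\omega[\zeta].
\end{equation}
The constants $D_0,D_1,b>0$ are explicit, and $\omega[\zeta]$ is the density of the harmonic measure of the front seen from the wet side. The mechanism is as follows. Behind the front the pressure falls, while hysteresis keeps the saturation frozen. The loss of inflow therefore reaches the front through an elliptic equation, which screens the leading parts. These parts slow down less and leave behind a more permeable track, which continues to feed them. The memory thus acts as inertia, and the growth rates satisfy the Rayleigh--Taylor type relation $(\gamma+D_0k^2)(\gamma+D_1k^2)=b|k|$.

Our operators include the play-type law with a wide loop. They are not regular in the sense of \cite{gk1}, since they contain no relays with arbitrarily close thresholds, and we leave the regular case open. We do not prove uniqueness for \eqref{e0}; the results hold for every limit of the implicit Euler scheme.

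Section~\ref{stat} contains the definitions and the main Theorems~\ref{t1} and~\ref{t2}. Solutions are constructed by time discretization in Section~\ref{disc}, and estimated uniformly in the small parameter in Section~\ref{esti}. We derive \eqref{e1} in Section~\ref{lim} and prove in Section~\ref{fing} that it produces fingers.

\section{Statement of the problem}\label{stat}

We normalize the saturation so that $\theta=0$ ahead of the front and $\theta=1$ is the state carried by the initial inflow. Neither has to be an extreme state of the soil.

\begin{hypothesis}\label{hyp}
The functions $\kappa,P\in C^2[0,1]$ satisfy $\kappa>0$, $\kappa'>0$, $\kappa''>0$, $P'>0$, and $P(0)=0$.
\end{hypothesis}

We put
$$
\Phi(\theta)=\int_0^\theta\kappa(s)P'(s)\dd s,\qquad c=\kappa(1)-\kappa(0),\qquad c_1=\kappa'(1)>c .
$$

\begin{definition}\label{dpr}
For $\alpha<\beta$, let $\mathfrak r_{\alpha\beta}$ be the relay which switches to $1$ when $u\ge\beta$, switches to $0$ when $u\le\alpha$, and initially equals $1$ if and only if $u(0)\ge\beta$. A Preisach operator $G[u]=\bar G+\int\mathfrak r_{\alpha\beta}[u]\dd\mu(\alpha,\beta)$ with a finite measure $\mu\ge0$ is {\em of type $(\ve,g)$} if $\mu$ is concentrated on $\{\alpha\le-g\}$ and
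$$
\bar G+\mu\{\beta\le\ve P(\theta)\}=\theta\qquad\text{for all }\theta\in[0,1].
$$
\end{definition}

Thus the wetting curve is $u=\ve P(\theta)$, and no pore empties at pressures above $-g$. Nothing else is assumed about drying. If $u(0)\ge0$ and $-g<u\le\ve P(1)$, then $\theta=G[u]$ is equivalent to
\begin{equation}\label{max}
\ve P(\theta(t))=\sup_{0\le s\le t}u(s).
\end{equation}

Let $\tor=\real/2\pi\mathbb Z$, and let $\langle\cdot\rangle$ denote the mean value over $y\in\tor$. We fix $a,T>0$ and $\zeta^0\in C^\infty(\tor)$, and put $L=cT+1$. The process takes place for $0<t<T/\ve$ in the column
$$
\Omega=\{x=(y,z):\ y\in\tor,\ |z|<L/\ve\},
$$
with $z$ pointing downwards. On the top $\Sigma=\{z=-L/\ve\}$ we prescribe the inflow $q_0(t)=\kappa(1)-a\ve^2t$, and on the bottom we prescribe $u=0$. Let $X$ be the space of functions in $W^{1,2}(\Omega)$ which vanish on the bottom, and $X^+$ its nonnegative cone. The problem reads
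\begin{equation}\label{weak}
\io\big(\theta_t\vp+\kappa(\theta)(\nabla u-e_z)\cdot\nabla\vp\big)\dd x=q_0(t)\int_\Sigma\vp\dd y\quad\forall\vp\in X,\qquad\theta=G[u].
\end{equation}
The initial state is a thin front along $z=\zeta^0(y)$, namely
\begin{equation}\label{ini}
\theta^0=\Big(1-\exp\frac{z-\zeta^0(y)}{\sqrt\ve}\Big)^+,\qquad u^0=\ve P(\theta^0).
\end{equation}

To state the limit problem, let $\zeta\in C^{1,1/2}(\tor)$ and $\mathcal O_\zeta=\{(y,Z):Z<\zeta(y)\}$. Let $H$ be the harmonic function in $\mathcal O_\zeta$ such that $H=0$ on the graph of $\zeta$ and $H+Z$ is bounded. Put
$$
\omega[\zeta](y)=-(1+\zeta_y^2)\,H_Z(y,\zeta(y)).
$$
We use the following classical consequences of the maximum principle and of Schauder theory \cite[Section~8.11]{gt}, the latter applied after flattening the graph. The function $H$ is of class $C^{1,1/2}$ up to the boundary and depends continuously on $\zeta$. We have $H_Z<0$ in $\mathcal O_\zeta$, and $\nabla H\to-e_z$ exponentially as $Z\to-\infty$. The probability measure $\omega\dd y/2\pi$ is the harmonic measure with pole at $Z=-\infty$. The mapping $\omega:C^{1,1/2}\to C^{1/2}$ is smooth and invariant under addition of constants, $\omega[0]=1$, and $\omega'[0]$ is the Fourier multiplier $-|k|$.

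We write \eqref{e1} as the system
\begin{equation}\label{front}
\zeta_\tau=D_0\zeta_{yy}-m,\qquad m_\tau=D_1m_{yy}+b\,\omega[\zeta],\qquad\zeta(0)=\zeta^0,\quad m(0)=0,
\end{equation}
with
$$
D_0=\Phi(1),\qquad D_1=\frac{c}{c_1}\Phi'(1),\qquad b=a\Big(1-\frac{c}{c_1}\Big).
$$

\begin{theorem}\label{t1}
Let Hypothesis~\ref{hyp} hold. Then \eqref{front} has a unique solution with $\zeta\in C([0,T];C^{1,1/2}(\tor))$ and $m$ bounded. There exist $g,\ve_0>0$ such that for every $\ve<\ve_0$ and every operator $G$ of type $(\ve,g)$, Problem \eqref{weak}--\eqref{ini} has a solution with $u,\theta\in L^\infty(0,T/\ve;X)$, $\theta_t\in L^2$, and $u(x,\cdot)$ of bounded variation for a.\,e.\ $x$. These solutions satisfy, for every $S>0$,
\begin{equation}\label{conv}
\lim_{\ve\to0}\ \sup_{0\le t\le T/\ve}\ \int_{\{|z-ct|<S\}}\big|\theta(x,t)-\mathbf 1_{\{z<ct+\zeta(y,\ve t)\}}\big|\dd x=0 .
\end{equation}
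\end{theorem}

Since $T$ is arbitrary, the solution of \eqref{front} is global. We say that a front $\zeta$ has an {\em $R$-finger} if there are $y_1<y<y_2\le y_1+2\pi$ such that
$$
\zeta(y)-\max\{\zeta(y_1),\zeta(y_2)\}\ge R\,(y_2-y_1).
$$

\begin{theorem}\label{t2}
The front in Theorem~\ref{t1} has the following properties.
\begin{itemize}
\item[(i)] If $b>D_0D_1$, there exist $k\in\mathbb N$ and $\gamma,\eta_0>0$ such that for $\zeta^0=\eta\cos ky$ with any $\eta>0$,
$$
\|\zeta(\tau)-\langle\zeta(\tau)\rangle\|_{L^1}\ge\eta_0\,\eta\,\expe^{\gamma\tau}\qquad\text{as long as }\ \eta\,\expe^{\gamma\tau}\le\eta_0 .
$$
If $b<D_0D_1$ and $\zeta^0$ is small in $W^{2,2}$, then $\osc\zeta(\tau)$ decays exponentially.
\item[(ii)] Let $\zeta^0$ be any nonconstant function and let $R>0$. For all sufficiently large $b$, the front develops an $R$-finger.
\item[(iii)] For all $\eta,R>0$ there exists $\zeta^0$ with $|\zeta^0|\le\eta$ such that, for all sufficiently large $b$, we have $\osc\zeta(\tau)>R$ at some time $\tau$.
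\end{itemize}
\end{theorem}

Multiplying $x$, $t$ and $u$ by a common factor preserves \eqref{e0} and multiplies $\ve$ and $g$ by that factor. Hence only the ratio $g/\ve$ matters, and the two theorems together say the following. Given $\kappa$, $P$ and $R$, {\em every} soil with $g/\ve$ large enough admits, in a column of suitable width $w$ and under a uniform linearly decreasing inflow, a front which starts within distance $w/R$ of a horizontal line and grows into a finger of length $Rw$, in the sense of \eqref{conv}. A large ratio $g/\ve$ corresponds to nearly identical pores, as in a uniform sand. Our solutions are of course also solutions in three dimensions.

\section{Discretization}\label{disc}

In this section $\ve$ is small and fixed, and we solve \eqref{weak} with the law \eqref{max}. The bound $u>-g$ will be checked in Subsection~\ref{drop}. We extend $P$ affinely and $\kappa$ by a constant to $[1,\infty)$, and put
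$$
\AA(\theta,\vp)=\io\big(\ve\nabla\Phi(\theta)+(\kappa(1)-\kappa(\theta))e_z\big)\cdot\nabla\vp\dd x .
$$
Since $\int_\Sigma\vp=-\io\vp_z$ on $X$, this is the stationary part of \eqref{weak} for the pressure $\ve P(\theta)$ and the inflow $\kappa(1)$. We have
\begin{equation}\label{sub0}
\AA(\theta^0,\vp)\le0\qquad\forall\vp\in X^+ .
\end{equation}
Indeed, for $z<\zeta^0$ the vector field in the integrand has divergence at least $(\ve^{-1/2}\min\kappa'-C)(1-\theta^0)\ge0$ and vertical component at least $(\min\kappa'-C\sqrt\ve)(1-\theta^0)\ge0$. It is constant for $z>\zeta^0$, and the kink at $z=\zeta^0$ adds a nonnegative measure to its divergence.

Let $h>0$ be the time step, $M_0=u_0=u^0$, and $\theta_0=\theta^0$. We look for $u_i\in X$ such that
\begin{equation}\label{sch}
\io\Big(\frac{\theta_i-\theta_{i-1}}h\,\vp+\kappa(\theta_i)(\nabla u_i-e_z)\cdot\nabla\vp\Big)\dd x=q_0(ih)\int_\Sigma\vp\dd y\quad\forall\vp\in X,
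\end{equation}
where $\ve P(\theta_i)=M_i:=\max\{M_{i-1},u_i\}$. If the coefficient $\kappa(\theta_i)$ is frozen, this is a strongly monotone problem whose solution is bounded in $X$ independently of the coefficient. Schauder's fixed point theorem in $L^2(\Omega)$ thus gives a solution. Put
$$
v_i=\frac{M_i-u_i}{\ve^2},\qquad p_i=\frac{(u_{i-1}-u_i)^+}{\ve^2h}.
$$
Wherever $v_i>0$ or $p_i>0$ we have $M_i=M_{i-1}$. Hence
\begin{equation}\label{dcomp}
v_i(\theta_i-\theta_{i-1})=p_i(\theta_i-\theta_{i-1})=0,\qquad v_i-v_{i-1}\le hp_i .
\end{equation}

The next lemma is the basis of the paper. As in \cite{gk1}, we compare two consecutive time steps, and we test by the regularized Heaviside function $\Theta_\eta(s)=\min\{1,s^+/\eta\}$ familiar from the inequalities of Kato and Hilpert.

\begin{lemma}\label{ld}
For all $i\ge1$ and $\vp\in X^+$ we have
\begin{align}
\frac1h\io(\theta_i-\theta_{i-1})\vp\dd x+\AA(\theta_i,\vp)&\le0,\label{dsub}\\
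\io\kappa(\theta_i)\nabla p_i\cdot\nabla\vp\dd x&\le a\int_\Sigma\vp\dd y .\label{dp}
\end{align}
\end{lemma}

\begin{proof}
We may take $\vp$ smooth. By induction, starting from \eqref{sub0}, we have $\AA(\theta_{i-1},\cdot)\le0$ on $X^+$. Put $\Theta=\Theta_\eta(M_i-M_{i-1})$. Since $u_i=M_i$ where $\Theta>0$, and $q_0\le\kappa(1)$, Eq.~\eqref{sch} gives \eqref{dsub} with $\vp\Theta$ in place of $\vp$. We add the inequality $\AA(\theta_{i-1},\vp(1-\Theta))\le0$. The terms in which $\Theta$ is differentiated sum up to the integral of
$$
\vp\,\Theta_\eta'\,\Big(\kappa(\theta_i)|\nabla(M_i-M_{i-1})|^2+\big(\kappa(\theta_i)-\kappa(\theta_{i-1})\big)(\nabla M_{i-1}-e_z)\cdot\nabla(M_i-M_{i-1})\Big).
$$
The first part is nonnegative, and the integral of the second tends to zero with $\eta$ by dominated convergence. The remaining terms converge to the left-hand side of \eqref{dsub}.

To prove \eqref{dp}, note that
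$$
\io\kappa(\theta_{i-1})(\nabla u_{i-1}-e_z)\cdot\nabla\vp\dd x\le q_0((i-1)h)\int_\Sigma\vp\dd y\qquad\forall\vp\in X^+
$$
by \eqref{sch} or \eqref{sub0}. We subtract \eqref{sch} and test by $\vp\,\Theta_\eta(p_i)$. Since $\theta_i=\theta_{i-1}$ where $p_i>0$, we obtain $\io\kappa(\theta_i)\Theta_\eta(p_i)\nabla p_i\cdot\nabla\vp\le a\int_\Sigma\vp$, and let $\eta\to0$.
\end{proof}

\begin{proposition}\label{pex}
As $h\to0$, a subsequence of the interpolates converges weakly-star to nonnegative functions $\theta,v,p\in L^\infty(0,T/\ve;X)$ with $\theta_t\in L^2$. The pressure $u=\ve P(\theta)-\ve^2v$ satisfies \eqref{max}, \eqref{ini}, and the integral identity in \eqref{weak}. Moreover,
\begin{equation}\label{comp}
\theta\le1,\qquad\theta_t\ge0,\qquad v\theta_t=p\theta_t=0,\qquad v_t\le p,\qquad v(0)=0,
\end{equation}
$\ve\|\nabla\theta\|_2^2$ is bounded independently of $t$ and $\ve$, and for a.\,e.\ $t$ and all $\vp\in X^+$,
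\begin{equation}\label{subs}
\io\kappa(\theta)\nabla p\cdot\nabla\vp\le a\int_\Sigma\vp,\qquad\nu(\vp):=at\int_\Sigma\vp-\io\kappa(\theta)\nabla v\cdot\nabla\vp\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Testing \eqref{dsub} by $(\theta_i-1)^+$ gives $\theta_i\le1$. Testing by $\Phi(\theta_i)$ gives $\ve\|\nabla\theta_i\|_2^2\le C$ uniformly in $\ve$, because the gravity term is the $z$-derivative of a bounded function. Next we test by $\Phi(\theta_i)-\Phi(\theta_{i-1})$ and integrate the gravity term by parts. The boundary terms have a bounded sum since $\theta_i$ increases with $i$, and Young's inequality yields $\sum_i\|\theta_i-\theta_{i-1}\|_2^2/h\le C_\ve$.

The difference of \eqref{dsub} and \eqref{sch} is the discrete form of $\nu\ge0$. Testing it by $v_i$, and \eqref{dp} by $p_i$, we bound $v_i$ and $p_i$ in $X$. By \eqref{dcomp}, also $\sum_i\|v_i-v_{i-1}\|_1$ is bounded. Hence the interpolates of $\theta_i,v_i,u_i$ are relatively compact in $L^2(\Omega\times(0,T/\ve))$. In the limit we obtain \eqref{subs}, the integral identity, and \eqref{comp} except for $p\theta_t=0$.

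Testing \eqref{sch} by $u_i-u(t)$ and integrating in time shows that the gradients of the pressure converge strongly in $L^2$. We may thus pass to the limit in the time integral of \eqref{sch} tested by $p_i$, in which the first term vanishes. Comparison with \eqref{weak} tested by $p$ gives $\iint p\theta_t=0$.

Finally, for a.\,e.\ $x$ the function $M=\ve P(\theta)$ is absolutely continuous and nondecreasing in $t$. We have $u\le M$, with equality at $t=0$ and at almost every time where $M_t>0$. This is \eqref{max}.
\end{proof}

\section{Estimates independent of $\ve$}\label{esti}

From now on $\theta,v,p$ are any functions as in Proposition~\ref{pex}, $\ve$ is sufficiently small, and $C$ denotes constants independent of $\ve$. We use the variables $Z=z-ct$ and $\tau=\ve t$, and put
$$
\delta=1-\theta,\qquad\Psi(\delta)=\Phi(1)-\Phi(1-\delta),\qquad W(\delta)=\kappa(1)-\kappa(1-\delta)-c\delta .
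$$
The function $W$ is positive on $(0,1)$, vanishes at $0$ and $1$, and $W'(0)=c_1-c>0$. Identity \eqref{weak} reads $\io\theta_t\vp+\AA(\theta,\vp)=-\ve^2\nu(\vp)$. In the new variables,
\begin{equation}\label{eq}
\delta_\tau+\ve^{-1}W(\delta)_Z-\Delta\Psi(\delta)=\ve\nu,\qquad\ve\delta_\tau\le c\,\delta_Z .
\end{equation}
Inside $\Omega$, $\nu=\mathrm{div}(\kappa(\theta)\nabla v)$ is a nonnegative measure. Test functions which are constant near $\Sigma$ are also admissible in \eqref{eq}. Combining the two relations, we get for every $\tau$
\begin{equation}\label{stat1}
(W(\delta)+c\delta)_Z-\ve\Delta\Psi(\delta)\ge0 .
\end{equation}

\subsection{Mass estimates}

\begin{lemma}\label{lm}
For all $\tau\in[0,T]$ and $2-L/\ve\le Z_0\le0$ we have
$$
\int_{Z<0}\delta+\int_{Z>0}\theta\,\expe^Z\le C,\qquad\int_0^T\Big(\int_{Z_0<Z<Z_0+1}W(\delta)+\int_{Z>0}W(\delta)\,\expe^Z\Big)\dd\tau\le C\ve .
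$$
\end{lemma}

\begin{proof}
From $\nu(v)\ge0$ and $\int_\Sigma v\le C\ve^{-1/2}\|\nabla v\|_2$ we get
\begin{equation}\label{gv}
\|\nabla v\|_2\le C\ve^{-3/2}.
\end{equation}
Let $\vp_0$ equal $1$ for $Z\le2$ and decrease linearly to $0$ at the bottom. Then $\|\nabla\vp_0\|_2\le C\sqrt\ve$, hence $\nu(\vp_0)\le C/\ve$. We test \eqref{eq} by a translate $\vp(Z)$ of a fixed profile which decreases from $1$ to $0$ on $(Z_0-1,Z_0+2)$, with $\vp'<0$ there. This gives
$$
\frac{\dd}{\dd\tau}\int\delta\vp+\frac1\ve\int W|\vp'|\le C,
$$
and the estimates behind the front follow.

Ahead of the front we use that $\theta$ is a subsolution. Nonnegative test functions need not vanish on the bottom, as one sees by multiplying them by $\Theta_\eta(\theta)$ and letting $\eta\to0$. For $\vp\ge0$ vanishing near $\Sigma$ we thus have
\begin{equation}\label{ahead}
\frac{\dd}{\dd\tau}\int\theta\vp+\frac1\ve\int W\vp_Z\le\int\big(\theta\vp_\tau+\Phi(\theta)\Delta\vp\big).
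\end{equation}
We choose $\vp(Z)$ nondecreasing, zero for $Z\le-1$, and equal to $\expe^Z$ for $Z\ge0$, and apply Gronwall's lemma.
\end{proof}

\subsection{Estimates for the pressure drop}\label{drop}

Let $q=\kappa(\theta)(e_z-\nabla u)$ be the flux. By Proposition~\ref{pex} and \eqref{gv},
\begin{equation}\label{flux}
\|q-\kappa(\theta)e_z\|_2\le\ve\|\nabla\Phi(\theta)\|_2+C\ve^2\|\nabla v\|_2\le C\sqrt\ve .
\end{equation}

\begin{lemma}\label{lp}
For a.\,e.\ $t$ and all $S\ge1$ we have $p\le CS$ and $v\le CS^2$ in $\Omega\cap\{Z>-S\}$. If $2S<1/\ve$, then $\nu(\{|Z|<S\})\le CS$, and $p,v$ are bounded in $W^{1,2}(\{|Z|<S\})$ independently of $t$ and $\ve$.
\end{lemma}

\begin{proof}
By \eqref{subs}, both $p$ and $v$ obey the weak maximum principle: for a.\,e.\ $Z_1$, their supremum over $\{Z>Z_1\}$ is at most their maximum on the circle $\{Z=Z_1\}$.

Put $p^k=\min\{p,k\}$ for $k>0$. Then $\|\nabla p^k\|_2^2\le Ck$ by \eqref{subs}. Let $q_*=q_0(t)e_z$ for $Z<0$ and $q_*=\kappa(0)e_z$ for $Z>0$. Lemma~\ref{lm} and \eqref{flux} give $\|q-q_*\|_2\le C$. Since $p^k\theta_t=0$, testing \eqref{weak} by $p^k$ yields
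$$
(q_0(t)-\kappa(0))\int_{Z=0}p^k\dd y=\io(q_*-q)\cdot\nabla p^k\dd x\le C\sqrt k,
$$
where $q_0(t)-\kappa(0)\ge c/2$. Suppose that $\{Z=-S-1\}$ lies in $\bar\Omega$ and that $k<\sup_{Z>-S}p$. On some circle with $-S-1<Z<-S$, the function $p^k$ has maximum $k$ and oscillation at most $C\sqrt k$. Its mean there differs from its mean on $\{Z=0\}$ by at most $C\sqrt{kS}$. Hence $k\le C\sqrt{kS}$, which is the bound for $p$. In the unit layer adjacent to $\Sigma$, Stampacchia's maximum principle for subsolutions with bounded Neumann data increases the bound at most by a constant.

Now fix $t$ and put $N(S)=\sup_{Z>-S}v$. At a fixed point $x$ the coordinate $Z$ decreases in time, so $v_t\le p$ gives $N(S)\le CSt$. This proves the claim if $3S\ge ct$. Otherwise consider the layer $\{-2S<Z<-S\}$, whose points had $Z>0$ at time $t-2S/c$. By Lemma~\ref{lm}, $\theta$ has increased since then at all these points except for a set of measure at most $C$. Where it has increased, $v$ vanished at some intermediate time by \eqref{comp}, and therefore $v\le CS^2$. If $S\ge S_0$ with $S_0$ large, at least half of the circles in the layer contain such points.

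By Caccioppoli's inequality, the integral of $|\nabla v|^2$ over the layer is at most $CN(3S)^2/S$. On one of these circles the oscillation of $v$ is thus at most $CN(3S)/S$, and we obtain
$$
N(S)\le CS^2+\frac CS\,N(3S)\qquad\text{for }S\ge S_0 .
$$
We divide by $S^2$, take the supremum over $S\ge S_0$, which is finite, and absorb the last term by enlarging $S_0$.

The gradient bounds now follow from Caccioppoli's inequality. For a cutoff function $\vp$ at scale $S$ they give $\nu(\vp)\le CS^{3/2}S^{-1/2}$.
\end{proof}

In particular, $u\ge-\ve^2v\ge-C$ in all of $\Omega$. If $g$ exceeds this constant, then \eqref{max} means that $\theta=G[u]$. The existence of a solution to \eqref{weak}--\eqref{ini} is proved.

\subsection{Absence of dry inclusions}

A dry filament in the wet region could carry a large part of the harmonic measure, however small its area. We therefore need a quantitative bound for $\delta$ behind the front.

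Let $\ell(y,\tau)$ be a smooth function with $\ell(\cdot,0)<\zeta^0$. Put
$$
\sigma=Z-\ell(y,\tau),\qquad A(\sigma,\tau)=\int_\tor\delta(y,\ell(y,\tau)+\sigma,\tau)\dd y .
$$
In this subsection, constants depend on $\ell$ only through its derivatives, but the required smallness of $\ve$ may depend on $\ell$ itself. On bounded ranges of $\sigma\le0$, the initial value of $\delta$ is exponentially small, and by Lemma~\ref{lp} we may assume that $\ve\nu$ has mass at most $\sqrt\ve$.

\begin{lemma}\label{ls}
For $d\ge\ve$, $\sigma\le\sigma_0$, and compactly supported $\vp\ge0$ of class $C^{1,1}$, we have at every time
\begin{equation}\label{sec}
A(\sigma)\le\frac Cd\int_{\sigma_0}^{\sigma_0+d}A,\qquad\ve\int|\nabla\delta|^2\vp\le C\int\delta\,\big(|\vp_Z|+\ve|\Delta\vp|\big).
\end{equation}
\end{lemma}

\begin{proof}
The integrals $B_1=\int(W+c\delta-\ve\ell_{yy}\Psi)\dd y$ and $B_2=\int(1+\ell_y^2)\Psi\dd y$ along the level curves of $\sigma$ are both comparable with $A$. Testing \eqref{stat1} by functions of $\sigma$ shows that $B_1-\ve B_2'$ is nondecreasing. Let $\bar A$ be the mean of $A$ over $(\sigma_0,\sigma_0+d)$. Averaging $B_1-\ve B_2'$ with a smooth weight over the right half of this interval, we get
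$$
C^{-1}B_2-\ve B_2'\le C\bar A\qquad\text{for }\sigma\le\sigma_0+d/2 .
$$
At some point of the left half we have $B_2\le C\bar A$, and the differential inequality propagates such a bound to all smaller $\sigma$. For the second estimate, test \eqref{stat1} by $(\Psi(1)-\Psi(\delta))\vp$ and integrate by parts, choosing primitives which vanish at $\delta=0$.
\end{proof}

\begin{lemma}\label{ldry}
Let $I'\Subset I\subset(-\infty,0)$ be bounded open intervals, let $k>0$, and let $A\le C\ve^{9/10}$ on $I\times[0,\tau^*]$. Then
$$
J(I'):=\int_0^{\tau^*}\!\!\int_{\sigma\in I'}\big((\delta-k)^+\big)^2=o(\ve^2).
$$
\end{lemma}

\begin{proof}
We test \eqref{eq} by $(\delta-k)^+\psi(\sigma)^2$, where $\psi$ is a cutoff function between $I'$ and $I$. This bounds the integral of $|\nabla(\delta-k)^+|^2$ over $\{\sigma\in I',\ \tau<\tau^*\}$ by $C\ve^{-1}J(I)+C\sqrt\ve$. On each level curve of $\sigma$, the set $\{\delta>k\}$ has length at most $C\ve^{9/10}$. Poincar\'e's inequality along these curves gives $J(I')\le C\ve^{4/5}J(I)+C\ve^{23/10}$. It suffices to apply this three times on nested intervals.
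\end{proof}

The main step is an iteration of De Giorgi type.

\begin{lemma}\label{ldg}
Given $0<\eta<S$ and $\Lambda>0$, there exists $A_*>0$ with the following property. If for $\tau\le\tau^*$ we have
$$
A\le\Lambda\ve\ \text{ for }-S-1\le\sigma\le-S,\qquad A\le A_*\ \text{ for }-S\le\sigma\le0,
$$
then $A\le C\ve$ for $\sigma\le-\eta$ and $\tau\le\tau^*$.
\end{lemma}

\begin{proof}
For $\sigma_0\in[-\eta,0]$, let $\hat A(\sigma_0)$ be the supremum of $A$ over $[-S-1,\sigma_0]\times[0,\tau^*]$. Let $\vp(\sigma)$ be the product of $((\sigma_0-\sigma)^+)^2$ with a fixed cutoff function which vanishes for $\sigma\le-S-1$ and equals $1$ for $\sigma\ge-S$. Put
$$
Y(\tau)=\int\delta\vp,\qquad\mathcal D(\tau)=\frac1\ve\int_{\sigma>-S}W|\vp'| .
$$
From \eqref{eq} and the first assumption alone we get
\begin{equation}\label{Y}
Y'+\mathcal D\le C .
\end{equation}
Let $A_*\le1$. Then each level curve under consideration contains a point where $\delta\le1/4$. Either $\delta\le1/2$ on the whole curve, so that $\delta\le CW(\delta)$ there, or $\delta$ passes from $1/4$ to $1/2$. In both cases,
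$$
A\le C\int W\dd y+CA\int\sqrt W\,|\nabla\delta|\dd y .
$$
We multiply by $\vp$ and integrate over $\sigma>-S$. There $\vp\le S|\vp'|$, and $\int|\nabla\delta|^2\vp\le C\hat A/\ve$ by \eqref{sec}. The Cauchy--Schwarz inequality gives
$$
Y\le C\ve(1+\mathcal D)+C\hat A^{3/2}\mathcal D^{1/2}\le C(\ve+\hat A^{3/2})(1+\mathcal D).
$$
Inserting this into \eqref{Y} and using $Y(0)\le\ve$, we find $Y\le C(\ve+\hat A^{3/2})$ on $[0,\tau^*]$. By \eqref{sec}, it follows for $d\ge\ve$ with $\sigma_0-2d\ge-\eta$ that
\begin{equation}\label{iter}
\hat A(\sigma_0-2d)\le Cd^{-3}\big(\ve+\hat A(\sigma_0)^{3/2}\big).
\end{equation}
We start at $\sigma_0=0$, use the steps $d_j=2^{-j-3}\eta$ for $j\ge0$, and denote the successive values of $\hat A$ by $A_j$. As long as $A_j>\ve^{2/3}$, we have $A_{j+1}\le C8^jA_j^{3/2}$. If $A_*$ is small, this gives $A_j\le64^{-j}A_*$ by induction, and the condition $d_j\ge\ve$ remains valid. After finitely many steps we thus reach $\hat A(-\eta/2)\le\ve^{2/3}$. One more application of \eqref{iter} with $d=\eta/4$, together with \eqref{sec}, completes the proof.
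\end{proof}

It remains to verify the first assumption of Lemma~\ref{ldg}. Fix $k\in(0,1)$ such that $W'>0$ on $[0,k]$. Let $\Gamma$ be the $C^1$ function which equals $W$ on $[0,k]$ and is affine on $[k,1]$. Then
\begin{equation}\label{gam}
|\Gamma(\delta)-W(\delta)|\le C\big((\delta-k)^+\big)^2,\qquad\delta\le CW(\delta)+C\big((\delta-k)^+\big)^2 .
\end{equation}
Since $\Gamma$ is increasing, we have $\ve\Gamma(\delta)_\tau\le c\,\Gamma(\delta)_Z$, and \eqref{eq} implies
\begin{equation}\label{star}
\big(\delta+\Gamma(\delta)/c\big)_\tau-\Delta\Psi(\delta)\le\ve\nu+\ve^{-1}\big(\Gamma(\delta)-W(\delta)\big)_Z .
\end{equation}

\begin{proposition}\label{pfar}
There exists $S_1>0$ such that $\int_\tor\delta\dd y\le C\ve$ for all $Z\le-S_1$ and $\tau\le T$.
\end{proposition}

\begin{proof}
Let $S>\max|\zeta^0|$ be a large integer; the constants below do not depend on it. By Lemma~\ref{lp}, there is an integer $\ell\in[-2S,-S]$ such that, with $\sigma=Z-\ell$,
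$$
\int_0^T\nu(\{-5<\sigma<-4\})\dd\tau\le C .
$$
Lemma~\ref{lm} and \eqref{sec} with $d=S$ give $A\le C/S$ for $\sigma\le0$.

Let $[0,\tau^*]$ be the maximal subinterval of $[0,T]$ on which $\int_{-2}^{-1}A\dd\sigma\le\ve^{9/10}$. By \eqref{sec}, Lemma~\ref{ldry} applies with $I'=(-5,-4)$. We test \eqref{star} by a fixed bump function $\psi(\sigma)$ supported in $I'$ and integrate in time. Using \eqref{gam} and Lemma~\ref{lm}, we get $\int\delta\psi\le C\ve$ on $[0,\tau^*]$. Hence $A\le\Lambda\ve$ for $\sigma\le-5$, with $\Lambda$ independent of $S$.

Let $A_*$ be the number given by Lemma~\ref{ldg} for the parameters $1$, $5$ and $\Lambda$, and fix $S$ so that $C/S\le A_*$. Then $A\le C\ve$ for $\sigma\le-1$ and $\tau\le\tau^*$. By continuity, $\tau^*=T$, and we may take $S_1=2S+1$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{lim}

We let $\ve\to0$ along subsequences. Uniqueness for \eqref{front} will show that the whole family converges.

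\subsection{The limit front}

For $\vp\in C_c^\infty(\tor\times\real)$, the functions $\tau\mapsto\int\theta\vp$ have uniformly bounded variation by \eqref{eq} and Lemmas~\ref{lm} and~\ref{lp}. By Helly's theorem, $\theta(\tau)$ converges weakly-star to some $\chi(\tau)$ for every $\tau$. By Fatou's lemma, for a.\,e.\ $\tau$ there is a further subsequence along which $\ve^{-1}W+\ve|\nabla\delta|^2$ is locally bounded in $L^1$. The Modica--Mortola argument \cite{mod} then applies: $\int_0^\delta\sqrt W$ is locally bounded in $W^{1,1}$, so the convergence is strong and $\chi\in\{0,1\}$.

Since $0\le\theta\le1$, it follows that $\theta\to\chi$ in $L^1_{\rm loc}(\tor\times\real\times[0,T])$. The inequality in \eqref{eq} gives $\chi_Z\le0$. Thus $\chi=\mathbf 1_{\{Z<\zeta(y,\tau)\}}$, where $\zeta\ge-S_1$ and $\expe^\zeta$ is integrable. By Lemma~\ref{lp}, $v$ and $p$ converge weakly-star in $L^\infty(0,T;W^{1,2}_{\rm loc})$ to some $\bar v$ and $\bar p$. We put $V=c\kappa(1)\bar v/a$.

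In the region $\{Z<-S_1\}$, the function $\delta/\ve$ is locally bounded in $L^1$. Moreover, $\delta^2/\ve\to0$ in $L^1_{\rm loc}$, by Lemma~\ref{ldry} and the inequality $\delta^2\le2k\delta+4((\delta-k)^+)^2$ with arbitrary $k>0$. Hence $W(\delta)/\ve$ and $(c_1-c)\delta/\ve$ converge to the same measure $m\ge0$, and \eqref{eq} shows that $m$ does not depend on $Z$. We divide \eqref{star} by $\ve$. Its last term tends to zero by Lemma~\ref{ldry}. After multiplication by $c(c_1-c)/c_1$, the limit reads
\begin{equation}\label{mineq}
m_\tau-D_1m_{yy}\le b\,\Delta V .
\end{equation}
This holds across $\tau=0$ if $m$ and $V$ are extended by zero to negative times.

The measure $\Delta V$ has locally bounded mass, uniformly in $\tau$. We average \eqref{mineq} in $Z$ and compare with Duhamel's formula. Since the heat kernel on $\tor$ is bounded by $C\tau^{-1/2}$, we see that $m$ is a bounded function.

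Next we test \eqref{eq} by $\psi(y,\tau)\vp(Z)$, where $\vp$ rises from $0$ to $1$ within $\{Z<-S_1\}$ and drops to $0$ on $(S,S+1)$. By Lemma~\ref{lm}, the contribution of the latter layer is $O(\expe^{-S})$. Letting $\ve\to0$ and then $S\to\infty$, we obtain
$$
\zeta_\tau=D_0\zeta_{yy}-m,\qquad\zeta(0)=\zeta^0 .
$$
In particular, $\zeta\in C([0,T];C^{1,1/2}(\tor))$.

We now extend these conclusions to $Q=\{Z<\zeta(y,\tau)\}$. Let $\ell<\zeta$ be smooth and let $\eta>0$. For large $S$, the first assumption of Lemma~\ref{ldg} holds by Proposition~\ref{pfar} and \eqref{sec}. The function $Y$ in \eqref{Y} with $\sigma_0=0$ satisfies $Y'\le C$, and it tends to zero at $\tau=0$ and in $L^1(0,T)$. Hence it tends to zero uniformly, and by \eqref{sec} so does $A$ for $\sigma\le-\eta$. Lemma~\ref{ldg}, applied to $\ell-\eta$, gives $A\le C\ve$ for $\sigma\le-2\eta$. Since $\ell$ and $\eta$ are arbitrary, the derivation of \eqref{mineq} is valid in all of $Q$, with the same $m$.

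Similarly, take a smooth $\ell>\zeta$ and a function $\vp(Z-\ell)$ which increases from $0$ to $1$ on $(0,\eta)$. By \eqref{ahead}, the derivative of $\int\theta\vp$ is bounded above, so this integral tends to zero uniformly in $\tau$. This proves \eqref{conv} along the subsequence.

Finally, we test \eqref{weak} by a function $\vp(Z)$ which decreases from $1$ to $0$ within $\{Z<-S_1\}$. As $\theta_t\ge0$, we get $\int(W+c\delta)|\vp'|\ge2\pi a\ve\tau-C\ve^2$. In the limit,
\begin{equation}\label{mean}
\langle m(\tau)\rangle\ge b\tau .
\end{equation}

\subsection{Identification of the harmonic measure}

By \eqref{comp} and \eqref{weak}, we have $\int q\cdot\nabla(p\vp)=\int q\cdot\nabla(v\vp)=0$ for smooth compactly supported $\vp$. By \eqref{flux}, $q\to(\kappa(0)+c\chi)e_z$ strongly in $L^2_{\rm loc}$. Hence $\int_Q(\bar p\vp)_Z=\int_Q(\bar v\vp)_Z=0$, which means that $\bar p$ and $\bar v$ have zero trace on the front.

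Let $H=H(y,Z,\tau)$ be the harmonic function associated with $\zeta(\tau)$. We claim that
\begin{equation}\label{pH}
\kappa(1)\,\bar p\le aH\quad\text{in }Q .
\end{equation}
By \eqref{subs}, for a.\,e.\ $\tau$ the function $\bar p$ is subharmonic in $\mathcal O_{\zeta(\tau)}$. Test functions equal to $1$ near $\Sigma$ show that $-\kappa(1)\langle\bar p\rangle_Z\le a$ for $Z<-S_1$. Since $0\le\bar p\le C(1+|Z|)$, Caccioppoli's inequality provides circles $Z=Z_j\to-\infty$ on which the oscillation of $\bar p$ is bounded. On these circles $\kappa(1)\bar p\le(a+o(1))H$, and \eqref{pH} follows from the maximum principle.

The inequality $v_t\le p$ becomes $-c\bar v_Z\le\bar p$ in the limit, so that $-V_Z\le H$. Put
$$
U(y,Z,\tau)=\int_Z^{\zeta(y,\tau)}H(y,s,\tau)\dd s,\qquad E=U-V .
$$
Then $E_Z\le0$, $E$ vanishes on the front, and $0\le E\le U$. If $H^*$ is a local harmonic conjugate with $H^*_Z=H_y$ and $H^*_y=-H_Z$, then $U_y=H^*(y,\zeta)-H^*(y,Z)$. One more differentiation gives $\Delta U=\omega[\zeta]$. Thus \eqref{mineq} takes the form
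\begin{equation}\label{Ef}
f-\Delta E\ge0\ \text{ in }Q,\qquad f:=\omega[\zeta]-b^{-1}(m_\tau-D_1m_{yy}),
\end{equation}
where the distribution $f$ does not depend on $Z$. We have to show that $f=0$.

Integrating \eqref{Ef} in $y$ and in time, we obtain for $Z<-S_1$ and a.\,e.\ $\tau$ that
$$
\partial_Z^2\int_0^\tau\langle E\rangle\dd\tau'\le\tau-b^{-1}\langle m(\tau)\rangle .
$$
The right-hand side is nonpositive by \eqref{mean}. It cannot be negative, because $E\ge0$ on a half-line. Therefore $\langle f\rangle=0$.

Let $\phi\in C_c^\infty(0,\infty)$ and $\psi\in C_c^\infty(0,T)$ be nonnegative, and put $\vp=-\psi(\tau)\phi(H)H_Z\ge0$. Then
$$
\int\vp\dd Z=\psi(\tau)\int_0^\infty\phi,\qquad\Delta\vp=-\psi\,\big(\phi'(H)|\nabla H|^2\big)_Z .
$$
The first integral is independent of $y$. So $f$ annihilates the mollifications of $\vp$ in $\tau$, which are smooth and compactly supported in $Q$. Removing the mollification, we get for the measure $f-\Delta E$ that
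\begin{equation}\label{key}
0\le\int_Q\vp\dd(f-\Delta E)=\int_Q\psi\,|E_Z|\,\phi'(H)|\nabla H|^2 .
\end{equation}
Let $\phi$ rise from $0$ to $1$ on $(0,\eta)$ with $\phi'\le C/\eta$, and coincide afterwards with a fixed nonincreasing function. The contribution of $\{H<\eta\}$ to the right-hand side is at most
$$
\frac C\eta\sup_{\{H\le\eta\}}U\le C\sup_{\{H\le\eta\}}(\zeta-Z),
$$
which tends to zero with $\eta$. The remaining contribution is nonpositive, so it vanishes. Since the nonincreasing part of $\phi$ is arbitrary, $E_Z=0$, and hence $E=0$. Now \eqref{key} gives $f=0$, so $(\zeta,m)$ solves \eqref{front}.

For two solutions of \eqref{front}, the maximum principle and the smoothing property of the heat semigroup give
$$
\|\zeta_1(\tau)-\zeta_2(\tau)\|_{C^{1,1/2}}\le C\sup_{[0,\tau]}\|m_1-m_2\|_\infty\le C\int_0^\tau\|\omega[\zeta_1]-\omega[\zeta_2]\|_\infty\dd\tau' .
$$
Since $\omega$ is Lipschitz continuous on compact sets, uniqueness follows from Gronwall's lemma. This completes the proof of Theorem~\ref{t1}.\qed

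\section{Proof of Theorem~\ref{t2}}\label{fing}

The functions $\xi=\zeta-\langle\zeta\rangle$ and $w=b\tau-m$ have zero mean and satisfy
\begin{equation}\label{xi}
\xi_\tau=D_0\xi_{yy}+w,\qquad w_\tau=D_1w_{yy}+b(1-\omega[\xi]),\qquad w(0)=0 .
\end{equation}

\subsection{The instability threshold}

On the Fourier modes $\pm k$, $k\ge1$, the linearization of \eqref{xi} is the matrix
$$
\begin{pmatrix}-D_0k^2&1\\ bk&-D_1k^2\end{pmatrix},
$$
which is symmetric for the norm $bk|\hat\xi|^2+|\hat w|^2$. Its larger eigenvalue $\gamma_k$ solves $(\gamma_k+D_0k^2)(\gamma_k+D_1k^2)=bk$, and $\gamma_k\le-k^2/C$ for large $k$. The number $\gamma=\max_k\gamma_k$ has the sign of $b-D_0D_1$.

The linear semigroup thus has norm at most $C\expe^{\gamma\tau}$ on $W^{2,2}\times W^{3/2,2}$. It maps $\{0\}\times L^2$ into this space with norm at most $C(1+\tau^{-3/4})\expe^{\gamma\tau}$. For small $\xi$, the nonlinear remainder is bounded in $L^2$ by $C\|\xi\|_{W^{2,2}}^2$. If $\gamma<0$, Duhamel's formula gives exponential decay of small solutions.

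Let $\gamma=\gamma_k>0$ and $\zeta^0=\eta\cos ky$. By Duhamel's formula and continuity in time, the solution differs from the linear one by at most $C\eta^2\expe^{2\gamma\tau}$, as long as $\eta\expe^{\gamma\tau}$ stays below a small constant. The first component of the linear solution is $\eta\cos ky$ times a combination of two exponentials, one of them $\expe^{\gamma\tau}$, whose coefficients are positive by symmetry. This proves (i).

\subsection{Formation of fingers}

We multiply $\tau$ by $\sqrt b$ and divide $m$ by $\sqrt b$. This replaces $b$ by $1$ and $D_i$ by $\lambda^2D_i$, where $\lambda=b^{-1/4}\le1$. Extending all functions periodically, we have
\begin{equation}\label{duh}
\Xi(y,\tau):=\expe^{\lambda^2D_0\tau\partial_y^2}\zeta^0-\zeta=\frac1\lambda\int_0^\tau\!\!\int_\real K\Big(\frac{y-y'}\lambda,\tau-\tau'\Big)\,\omega(y',\tau')\dd y'\dd\tau' .
\end{equation}
Here $K(y,\tau)$ is the integral over $s\in(0,\tau)$ of the heat kernel on $\real$ at time $D_0s+D_1(\tau-s)$. It is positive for $\tau>0$ and bounded by $C\sqrt\tau\,\expe^{-y^2/(C\tau)}$, and its extension by zero to $\tau\le0$ is continuous.

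\begin{lemma}\label{lmor}
Assume that $\osc\zeta\le R$ on $[0,T+1]$. Then for every interval $I$,
\begin{equation}\label{mor}
\int_0^T\!\!\int_I\omega\dd y\dd\tau\le C(|I|+\lambda),
\end{equation}
and the functions $\Xi(y,\cdot)$ have a common modulus of continuity on $[0,T]$. The constant and the modulus depend only on $R,T,D_0,D_1$.
\end{lemma}

\begin{proof}
The function $\Xi(\cdot,T+1)$ has mean $(T+1)^2/2$ and oscillation at most $2R$, so it is bounded. Since $\omega\ge0$ and $K$ has a positive lower bound on $[-1,1]\times[1,T+1]$, formula \eqref{duh} gives \eqref{mor} for $|I|=\lambda$, and hence in general. For the second assertion, split the integral in \eqref{duh} into intervals of length $\lambda$, and use \eqref{mor} with the continuity and the decay of $K$.
\end{proof}

\begin{lemma}\label{lco}
For $\xi\in C^{1,1/2}(\tor)$ with zero mean,
$$
\int_\tor\xi\,(1-\omega[\xi])\dd y\ge\frac{\|\xi\|_2^2}{1+\osc\xi}.
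$$
\end{lemma}

\begin{proof}
The bounded harmonic function $F=H+Z$ equals $\xi$ on the graph, and its outward flux there is $(1-\omega)\dd y$. The left-hand side therefore equals $\int_{\mathcal O_\xi}|\nabla F|^2$. Let $Z_0=\min\xi$ and $F_0=F(\cdot,Z_0)$. Integration along vertical lines and Fourier expansion give, respectively,
$$
\|\xi-F_0\|_2^2\le\osc\xi\int_{Z_0<Z<\xi}|\nabla F|^2,\qquad\|F_0-\langle F_0\rangle\|_2^2\le\int_{Z<Z_0}|\nabla F|^2 .
$$
As $\|\xi\|_2\le\|\xi-\langle F_0\rangle\|_2$, the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $N(\tau)=\|\xi(\tau)\|_2^2$, so that $N(0)>0$, and choose $T$ with
\begin{equation}\label{T}
\frac{N(0)}2\Big(1+\frac{T^2}{1+2\pi R}\Big)>2\pi(2\pi R)^2 .
\end{equation}
Suppose that for a sequence $\lambda\to0$ there is no $R$-finger during $[0,T+1]$. Then $\osc\zeta\le2\pi R$, and Lemma~\ref{lmor} applies.

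Let $\eta>0$. At a fixed time, each component of a superlevel set of $\xi$ on which $\xi$ exceeds the level by $\eta/2$ has length at least $\eta/(2R)$. This bounds the number of crossings of each strip $j\eta/2\le Z\le(j+1)\eta/2$, $j\in\mathbb Z$, by the graph. An arc on which $\xi$ oscillates by $\eta$ contains such a crossing. So $\tor$ splits into a number of arcs, bounded in terms of $\eta$ and $R$, on which $\osc\xi\le\eta$.

By equicontinuity in time, finitely many of these partitions suffice for the whole interval $[0,T]$. We obtain a partition into at most $n_\eta$ arcs, with $n_\eta$ independent of $\lambda$, on each of which $\osc\xi(\tau)\le3\eta$ for all $\tau\le T$.

Let $\varrho$ be an even mollifier supported in $[-r,r]$. We have $|\varrho*\varrho*\xi-\xi|\le3\eta$ except within distance $2r$ of the partition points. Applying \eqref{mor} near these points, we get
\begin{equation}\label{err}
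\int_0^T\!\!\int_\tor|\varrho*\varrho*\xi-\xi|\,(1+\omega)\dd y\dd\tau\le C\eta+Cn_\eta(r+\lambda).
\end{equation}
Since $m\ge0$, the function $w$ is bounded in $L^1(\tor)$. For fixed $r$, the rescaled system \eqref{xi} therefore yields
\begin{align*}
\frac{\dd}{\dd\tau}\|\varrho*\xi\|_2^2&=2\int(\varrho*\xi)(\varrho*w)+O(\lambda^2),\\
\frac{\dd}{\dd\tau}\int(\varrho*\xi)(\varrho*w)&\ge\int(\varrho*\varrho*\xi)(1-\omega)+O(\lambda^2).
\end{align*}
We integrate twice, use \eqref{err} and Lemma~\ref{lco}, and choose successively $\eta$, $r$ and $\lambda$ small. This gives
$$
N(\tau)\ge\frac{N(0)}2+\frac2{1+2\pi R}\int_0^\tau(\tau-s)N(s)\dd s\qquad\text{for }\tau\le T .
$$
In particular $N\ge N(0)/2$, so $N(T)$ is at least the left-hand side of \eqref{T}. This contradicts $|\xi|\le2\pi R$.
\end{proof}

\begin{proof}[Proof of (iii)]
We may assume $\eta\le R$. Let $\zeta^0$ be smooth and supported in $(-r,r)$, with $-\eta=\zeta^0(0)\le\zeta^0\le0$. Suppose that $\osc\zeta\le R$ on $[0,2]$ for a sequence $\lambda\to0$. By Lemma~\ref{lmor}, there is $\tau_0\in(0,1]$ independent of $r$ and $\lambda$ such that $0\le\Xi\le\eta/8$ on $[0,\tau_0]$. For small $\lambda$ and $\tau\le\tau_0$ we thus have
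$$
\zeta(0,\tau)\le-3\eta/4,\qquad\zeta(y,\tau)\ge-\eta/4\quad\text{for }r\le|y|\le\pi .
$$
A Brownian path on the cylinder coming from $Z=-\infty$ meets the segment $\{0\}\times[-3\eta/4,-\eta/4)$ before the circle $\{Z=-\eta/4\}$ with a probability $c_\eta>0$ depending only on $\eta$. Such a path leaves $\mathcal O_{\zeta(\tau)}$ at a point with $Z<-\eta/4$, hence with $|y|<r$. Therefore $\int_{-r}^r\omega\dd y\ge2\pi c_\eta$ for $\tau\le\tau_0$. By \eqref{mor},
$$
2\pi c_\eta\tau_0\le C(2r+\lambda),
$$
with $C$ independent of $r$ and $\lambda$. This is impossible if $r$ was chosen small enough, and the proof of Theorem~\ref{t2} is complete.
\end{proof}

\end{document}
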